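\documentclass[twoside,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exem}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\T{\mathcal T}
\def\L{\mathscr L}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\FP{\overline{\mathcal P(R)}}
\def\Kf{K_0^{fl}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\kos}{Kos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
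\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Finite projective dimension and effective cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite projective dimension, supports, perfect complexes, K-theory, Chow groups, derived categories}
\subjclass[2020]{Primary: 13D05; Secondary: 13D09, 13D15, 13D22, 14C17}

\begin{abstract}
Over an excellent normal Cohen-Macaulay ring, we show that an effective cycle with no component in the singular locus comes from a module of finite projective dimension with the same support as soon as it comes from a perfect complex with that support. For an isolated singularity, this describes all supports of modules of finite projective dimension in terms of the Chow group. We also determine the closed sets for which such modules have the same derived category as the perfect complexes with support, answering a question of Sanders and Sane for these rings.
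\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a commutative Noetherian ring $R$ and a closed subset $Z$ of $\spec(R)$. Write $\FP$ for the category of finitely generated modules of finite projective dimension, and $K_0^Z(R)$ for the Grothendieck group of perfect complexes supported in $Z$. Each generic point $\eta$ of $Z$ gives a multiplicity
\[
\chi_\eta:K_0^Z(R)\to\Z,\qquad \chi_\eta[P]=\sum_i(-1)^i\ell\big(H_i(P)_\eta\big).
\]

Every closed set is the support of a perfect complex. The supports of modules in $\FP$ are much more special. By a theorem of MacRae \cite{Mac}, the divisor of a torsion module in $\FP$ is locally principal. By the new intersection theorem \cite{R}, a closed point is such a support only if its local ring is Cohen-Macaulay. The conjectures of Peskine and Szpiro \cite{PS} predicted that these supports intersect other closed sets as they would in a regular scheme. Ma \cite{Ma} recently disproved the remaining conjectures by gluing modules derived from the example of Dutta, Hochster and McLaughlin \cite{DHM}, and KC \cite{KC} has taken this construction further. This leaves the problem of saying which closed sets do occur.

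Our answer is the following result, proved as Theorem \ref{thm-cycle}.

\begin{thm}\label{intro-cycle}
Let $R$ be excellent, normal and Cohen-Macaulay, and assume that no component of $Z$ lies in the singular locus. A class $\alpha\in K_0^Z(R)$ is the class of a module of finite projective dimension with support $Z$ if and only if $\chi_\eta(\alpha)>0$ for every generic point $\eta$ of $Z$.
\end{thm}

In particular, if $R_\p$ is regular, then $V(\p)$ is the support of a module in $\FP$ exactly when some perfect complex supported on $V(\p)$ has nonzero Euler characteristic at $\p$. There is no restriction on the characteristic or on how $Z$ meets the singular locus away from its generic points, and one need not replace $\alpha$ by a multiple.

The closest earlier construction is that of Roberts and Srinivas \cite{RS}. They obtain complexes with finite length homology from the localization theorem of Thomason and Trobaugh, and convert them into modules by attaching Koszul complexes, following Foxby \cite{FH}. We remove the unwanted homology of a complex in a similar way, one prime $\p$ at a time. The obstacle is that this changes the class of the complex at $\p$, and when $\p$ is not maximal the change need not extend to a complex supported on $V(\p)$. We compensate for it with hypersurface sections of the complex itself. For this we must show that multiples of such a section dominate every class in the Grothendieck group of finite length modules of finite projective dimension over $R_\p$. This is Theorem \ref{thm-section}, the heart of the paper. Its proof uses the Hahn-Banach theorem, reciprocity for the tame symbol, and a maximum principle on normal surface singularities.

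Call a class with this domination property \emph{big}, and call a perfect complex \emph{positive} if its class is big at each generic point of its support (Definitions \ref{def-big} and \ref{def-pos}). At a regular point, big means that the Euler characteristic is positive. Theorem \ref{intro-cycle} is a special case of Theorem \ref{main}, which realizes positive complexes by modules and allows singular generic points.

Positive complexes also govern a question of Sanders and Sane. Let $\L_Z$ be the category of modules supported in $Z$. In \cite[Theorem 4.5]{SS} they show that $D^b(\T\cap\L_Z)\to D^b_{\L_Z}(\T)$ is an equivalence for every thick subcategory $\T$ of modules when $Z$ is a set theoretic complete intersection. In \cite[Question 1]{SS} they ask what happens for other supports. Ganapathy and Sane \cite{GS1,GS2} obtain the equivalence for ideals whose powers are cofinal with ideals of finite projective dimension. Theorem \ref{thm-equiv} gives an exact criterion.

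\begin{thm}\label{intro-equiv}
Let $R$ be excellent, normal and Cohen-Macaulay, and let $Z$ be any closed set. The functor $D^b(\T\cap\L_Z)\to D^b_{\L_Z}(\T)$ is an equivalence for $\T=\FP$, or equivalently for every thick $\T$, if and only if $Z$ is the support of a positive complex.
\end{thm}

These criteria can be evaluated. For an isolated Cohen-Macaulay singularity which is a quotient of a regular local ring, we find that a proper closed set $V(\p)$ is the support of a module in $\FP$ if and only if $[R/\p]$ is torsion in the Chow group (Theorem \ref{thm-chow}). Thus MacRae's obstruction, read in arbitrary codimension, is the only one. For Cohen-Macaulay quotient singularities of prime characteristic, isolated or not, every closed set occurs (Theorem \ref{thm-quot}).

The article is arranged as follows. Section \ref{sec2} fixes notation and introduces the order on the Grothendieck group. Section \ref{sec3} modifies a complex at one prime, and Section \ref{sec4} proves that hypersurface sections preserve positivity. These are combined in Section \ref{sec5} to prove the main theorems. Section \ref{sec6} treats isolated and quotient singularities. Section \ref{sec7} gives examples, including ones which show that neither normality nor the Cohen-Macaulay property can be dropped from Theorem \ref{intro-cycle}.

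\section{Preliminaries}\label{sec2}

Rings are commutative and Noetherian, and modules are finitely generated. Complexes are indexed homologically, with $H^j=H_{-j}$ and shift $P[1]$. Morphisms are taken in the derived category, and the fibre of $f$ is $\cone(f)[-1]$. We say that a complex \emph{is a module} if its homology is concentrated in degree $0$. We write $P^*$ for the dual of a perfect complex. Over a local ring, $\pd P=\sup\{j\mid H^j(P^*)\ne0\}$ is the top degree of a minimal free model of $P$.

As in \cite{SS}, a subcategory of modules is \emph{thick} if it contains $R$, is closed under summands, and has the 2-out-of-3 property for short exact sequences. Every thick subcategory contains $\FP$.

We use two theorems of Thomason.

\begin{thm}\label{thomason}
\begin{enumerate}
\item \cite[Theorem 2.1]{T} Let $\mathcal S$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$. If every object of $\mathcal D$ is a summand of an object of $\mathcal S$, then $\mathcal S$ contains every object whose class in $K_0(\mathcal D)$ is zero.
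\item \cite[5.2.2]{TT} A perfect complex on an open set $U\subseteq\spec(R)$ extends to a perfect complex over $R$ if and only if its class lies in the image of $K_0(R)\to K_0(U)$.
\end{enumerate}
\end{thm}

\section*{Preliminaries: Parameter modules}

For the rest of Section \ref{sec2}, $(A,\m)$ is a Cohen-Macaulay local ring of dimension $d$. Let $\C(A)$ be the category of modules of finite length and finite projective dimension. A \emph{parameter module} is a module $L=(A/(\mathbf y))^r$, where $r\ge1$ and $\mathbf y$ is a system of parameters. It lies in $\C(A)$ and satisfies $L^*\cong L[-d]$.

The next lemma is a form of the Koszul construction of \cite{FH}, \cite{RS} and \cite[Theorem 3.1]{SS}.

\begin{lemma}\label{koszul}
Let $N$ be a bounded complex of modules. Suppose that $H^j_\m(N)\to H^j(N)$ is surjective, as it is when $N$ has finite length homology. Then there are a parameter module $L$ and a morphism $L[-j]\to N$ which is surjective on $H^j$.
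\end{lemma}
\begin{proof}
We have $H^j_\m(N)=\varinjlim_n\Hom(A/(y_1^n,\dots,y_d^n),N[j])$, and the map to $H^j(N)$ is evaluation at $1$. Lift finitely many generators of $H^j(N)$ to a common index $n$.
\end{proof}

\begin{lemma}\label{depth}
Let $P$ be perfect, with $H_i(P)=0$ for $i>s$ and $\pd P<d+s$. Then $H^0_\m(H_s(P))=0$.
\end{lemma}
\begin{proof}
Take $P$ to be a minimal free complex. Then $H^0_\m(H_s(P))=H^{-s}_\m(P)=H_{d+s}(P\otimes H^d_\m(A))=0$.
\end{proof}

\section*{Preliminaries: The ordered Grothendieck group}

Let $\Kf(A)$ be the Grothendieck group of perfect complexes with finite length homology. It equals $K_0(\C(A))$ by \cite[Proposition 2]{RS} or \cite[Theorem 1.1]{SS}. Write $\alpha\ge\beta$ if $\alpha-\beta$ is the class of a module in $\C(A)$, possibly zero. Since $\C(A)=\C(\widehat A)$, this ordered group is unchanged by completion.

Let $\kappa=[A/(\mathbf y)]$ for a system of parameters $\mathbf y$. Every module in $\C(A)$ is a quotient of some $(A/(y_1^n,\dots,y_d^n))^r$, whose class is $rn^d\kappa$, and the kernel lies in $\C(A)$. Hence every class is bounded above and below by multiples of $\kappa$.

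\begin{defin}\label{def-big}
A class $\gamma\in\Kf(A)$ is \emph{big} if $n\gamma\ge\kappa$ for some $n\ge1$. A \emph{positive functional} is a homomorphism $\lambda:\Kf(A)\to\R$ such that $\lambda(\alpha)\ge0$ whenever $\alpha\ge0$.
\end{defin}

\begin{rem}\label{rem-big}
The bounds above have these consequences.
\begin{enumerate}
\item Bigness does not depend on $\mathbf y$. If $\gamma$ is big and $\beta$ is any class, then $n\gamma\ge\beta$ for all sufficiently large and divisible $n$.
\item A nonzero positive functional has $\lambda(\kappa)>0$.
\item A flat local homomorphism with zero dimensional closed fibre preserves $\C(-)$ and parameter modules, so it preserves big classes.
\item If $A$ is regular, the Euler characteristic identifies $\Kf(A)$ with the ordered group $\Z$, and the big classes are the positive integers.
\end{enumerate}
\end{rem}

The following criterion is a general fact about ordered groups, going back to Goodearl and Handelman \cite{GH}.

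\begin{lemma}\label{hahn}
If $\lambda(\gamma)>0$ for every nonzero positive functional $\lambda$, then $\gamma$ is big.
\end{lemma}
\begin{proof}
Put $p(\beta)=\inf\{a/b\mid a,b\in\Z,\ b\ge1,\ a\kappa\ge b\beta\}$. The set is nonempty, and Euler characteristics show that it is bounded below. The function $p$ is subadditive and $p(n\beta)=np(\beta)$ for $n\ge1$, so it defines a sublinear function on $\Kf(A)\otimes\Q$.

Suppose $\gamma$ is not big. Then $p(-\gamma)\ge0$. By the Hahn-Banach theorem there is a homomorphism $\lambda\le p$ with $\lambda(-\gamma)=p(-\gamma)$. It is positive because $p(-\alpha)\le0$ for $\alpha\ge0$, and nonzero because $p(-\kappa)\le-1$. But $\lambda(\gamma)\le0$.
\end{proof}

\begin{defin}\label{def-pos}
A perfect complex $P$ over a Cohen-Macaulay ring $R$ is \emph{positive} if $[P_\eta]\in\Kf(R_\eta)$ is big for every generic point $\eta$ of $\supp(P)$.
\end{defin}

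\section{Modifying a Complex at One Prime}\label{sec3}

We first turn a complex which is a module on the punctured spectrum into a module. We then spread such a modification from $R_\p$ to $R$. \textbf{In the first three statements, $(A,\m)$ is a Cohen-Macaulay local ring of dimension $d$ with punctured spectrum $U$.}

\begin{lemma}\label{lower-pd}
Let $P$ be a perfect complex such that $H_i(P)$ has finite length for $i\ne0$. If $e=\pd P\ge d$, then there are a parameter module $L$ and a morphism $P\to L[e-d]$ whose fibre has projective dimension less than $e$.
\end{lemma}
\begin{proof}
For $\q\in U$, the complex $P_\q$ is a module of finite projective dimension, so $H^j(P^*)_\q=0$ for $j>\operatorname{ht}\q$. The support of $H^j(P^*)$ in $U$ therefore has dimension at most $d-1-j$. It follows that $H^i(U,H^j(P^*))=0$ when $i+j\ge d$, and hence that $H^e(U,P^*)=0$. So $H^e_\m(P^*)\to H^e(P^*)$ is surjective. Lemma \ref{koszul} gives a morphism $L[-e]\to P^*$ whose cone has no cohomology in degrees $\ge e$. Its dual is the required morphism.
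\end{proof}

\begin{cor}\label{torsion}
For every module $M$ of finite projective dimension there is a map $j:M\to L$ with $L\in\C(A)$ which is injective on $H^0_\m(M)$.
\end{cor}
\begin{proof}
If $\pd M<d$, take $L=0$. Otherwise apply Lemma \ref{lower-pd}, and then apply Lemma \ref{depth} with $s=0$ to the fibre of $j$.
\end{proof}

\begin{thm}\label{local}
Let $P$ be a perfect complex such that $H_i(P)$ has finite length for $i\ne0$. There are a module $M$ of finite projective dimension and a morphism $M\to P$ which is surjective on $H_0$ and whose cone has finite length homology.
\end{thm}
\begin{proof}
We repeatedly replace $P$ by the fibre of a morphism $P\to C$, where $C$ is perfect with finite length homology and $H_0(C)=0$. Each replacement is surjective on $H_0$ and is an isomorphism on $U$.

We first remove the homology in negative degrees. Let $P\to N$ be the truncation which retains exactly this homology. Choose $t\ge\max(1,\pd P)$. By Lemma \ref{koszul}, the lowest homology of $N$ can be killed by taking the cone of a morphism from a shifted parameter module. Iterating gives a triangle $C\to N\to N'\to C[1]$, where $C$ is perfect with finite length homology and $H_i(N')=0$ for $i\le t$. Since $\Hom(P,N')=0$, the morphism $P\to N$ lifts to $P\to C$. Here $H_0(C)=0$, and $H_i(P)\to H_i(C)$ is bijective for $i<0$. So the fibre has no homology in negative degrees.

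Now assume $H_i(P)=0$ for $i<0$. If $e=\pd P>d$, replace $P$ by the fibre of the morphism $P\to L[e-d]$ of Lemma \ref{lower-pd}. This creates no homology in negative degrees, since $e-d\ge1$. After finitely many steps $\pd P\le d$. By Lemma \ref{depth}, the top homology of $P$ cannot then lie in a positive degree. Thus $P$ is a module.
\end{proof}

\begin{thm}\label{spread}
Let $P$ be a perfect complex over a Cohen-Macaulay ring $R$, and let $\p$ be a prime. Let $f:N\to P_\p$ be a morphism of perfect $R_\p$-complexes whose cone has finite length homology and class zero in $\Kf(R_\p)$. Then there is a morphism $g:P'\to P$ of perfect $R$-complexes such that:
\begin{enumerate}
\item $g_\p$ is identified with $f$ by an isomorphism $P'_\p\cong N$;
\item $\cone(g)$ is supported in $V(\p)$ and has class zero in $K_0^{V(\p)}(R)$;
\item the image of $H_0(g)$ contains every element of $H_0(P)$ whose localization lies in the image of $H_0(f)$.
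\end{enumerate}
\end{thm}
\begin{proof}
Consider the perfect complexes $E$ supported in $V(\p)$ with $[E]=0$ in $K_0^{V(\p)}(R)$. Let $\mathcal S$ consist of the complexes isomorphic to some $E_\p$. Since $\Hom$ between perfect complexes commutes with localization, $\mathcal S$ is a triangulated subcategory of the category $\mathcal D$ of perfect $R_\p$-complexes with finite length homology. It contains the nonzero object $(K\oplus K[1])_\p$, where $K$ is a Koszul complex on generators of $\p$. By the Hopkins-Neeman theorem \cite{N}, every object of $\mathcal D$ is a summand of an object of $\mathcal S$. Theorem \ref{thomason}(1) now gives $\cone(f)\cong E_\p$ for some $E$ as above.

Up to a unit of $R_\p$, the morphism $P_\p\to\cone(f)$ is the localization of a morphism $h:P\to E$. The elements in (3) form a finitely generated submodule of $H_0(P)$, and its image under $H_0(h)$ vanishes at $\p$. After multiplying $h$ by an element outside $\p$, this image is zero. Let $P'$ be the fibre of $h$.
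\end{proof}

\section{Positivity of Hypersurface Sections}\label{sec4}

The goal of this section is Theorem \ref{thm-section}. We begin with the maximum principle on which it rests.

A \emph{curve} of a local ring $A$ is a prime $u$ with $\dim A/u=1$. For $x\notin u$ put $\ord_u(x)=\ell(A/(u+xA))$. This extends to a homomorphism $k(u)^\times\to\Z$. If $A$ is normal of dimension two, we also write $u(-)$ for the valuation of $A_u$.

\begin{propn}\label{max}
Let $T$ be a complete normal local domain of dimension two, and let $\mu$ be a nonnegative real function on its curves. Suppose that for every system of parameters $f,g$,
\begin{equation}\label{recip}
\sum_{v\ni f}\mu(v)\,v(f)\ord_v(g)=\sum_{w\ni g}\mu(w)\,w(g)\ord_w(f).
\end{equation}
Then $\mu$ is constant.
\end{propn}
\begin{proof}
We use Mumford's intersection numbers \cite{M1}. By \cite{L2} there is a projective resolution $Y\to\spec(T)$, which we may take not to be an isomorphism. Its exceptional curves $E_i$ have connected union and negative definite intersection matrix \cite[Lemma 14.1]{L1}. For a curve $v$ with strict transform $\tilde v$, there is therefore a unique $\Q$-divisor $v^*=\tilde v+\sum a_iE_i$ with $v^*\cdot E_i=0$ for all $i$, and every $a_i$ is positive. For $w\ne v$ put $(v\cdot w)=v^*\cdot\tilde w$, with intersections measured by length over $T$. This number is strictly positive and symmetric in $v,w$. For $f\notin w$ we have $\dv_Y(f)=\sum_vv(f)v^*$, and so
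\begin{equation}\label{mumford}
\ord_w(f)=\dv_Y(f)\cdot\tilde w=\sum_{v\ni f}v(f)\,(v\cdot w).
\end{equation}

Fix a nonzero nonunit $g$ and a curve $v$ not containing $g$. Choose an effective exceptional divisor $F$ with $F\cdot E_i<0$ for all $i$, and a rational number $\varepsilon>0$. The $\Q$-divisor $-(v^*+\varepsilon F)$ has positive degree on each $E_i$, so it is ample \cite[Theorem 12.1]{L1}. For large and divisible $n$, the sheaf $\mathcal O_Y(-n(v^*+\varepsilon F))$ thus has a section which vanishes at none of the finitely many closed points of the $\tilde w$ with $w\ni g$. This section is an element $f\in T$ with
\[
\dv_Y(f)=n(v^*+\varepsilon F)+D,
\]
where $D$ is effective and disjoint from these $\tilde w$. Hence $f,g$ is a system of parameters, $v(f)\ge n$, and $\ord_w(f)=n\big((v\cdot w)+\varepsilon F\cdot\tilde w\big)$ for $w\ni g$.

On the left of \eqref{recip}, discard all terms except the one for $v$. Dividing by $n$ and letting $\varepsilon\to0$ gives
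\[
\mu(v)\le\sum_{w\ni g}\frac{w(g)\,(v\cdot w)}{\ord_v(g)}\,\mu(w).
\]
The coefficients are strictly positive, and by \eqref{mumford} their sum is $1$. In particular, for every nonzero nonunit $g$, the function $\mu$ attains its supremum at one of the finitely many curves containing $g$.

Now let $w_0$ be any curve. Choose a system of parameters $g,g'$ with $g\in w_0$, and a curve $v\ni g'$ at which $\mu$ is maximal. The displayed inequality for $g$ and $v$ forces $\mu(w_0)=\mu(v)$.
\end{proof}

\textbf{Until Theorem \ref{thm-section}, $(A,\m)$ is a complete normal Cohen-Macaulay local ring of dimension $d\ge1$ with punctured spectrum $U$, and $\lambda$ is a nonzero positive functional on $\Kf(A)$.}

The curves of $A$ are the closed points of $U$. For a curve $u$, perfect complexes on $U$ supported at $u$ are the same as perfect $A_u$-complexes with finite length homology. The localization sequence \cite[Theorem 7.4]{TT} gives a map
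\[
\partial_u:K_1(A_u\text{ on }u)\longrightarrow K_1(U)\xrightarrow{\ \partial\ }\Kf(A).
\]
On automorphisms it has the usual description. If $B$ is a perfect complex with support of dimension one and $\phi$ is a chain endomorphism which is a quasi-isomorphism on $U$, then, with the appropriate sign convention for $\partial$,
\begin{equation}\label{boundary}
[\cone(\phi)]=\sum_u\partial_u[B_u,\phi_u].
\end{equation}
For $\beta\in\Kf(A_u)$ and $x\in A_u^\times$, put $\langle\beta,x\rangle_u=\partial_u(\beta\cdot x)$, using the product of $K_0$ and $K_1$. This pairing is additive in both variables. Since $[B_u]\cdot x$ is the class of multiplication by $x$ on $B_u$, a special case of \eqref{boundary} is
\begin{equation}\label{cut}
[B\otimes\kos(x)]=\sum_{u\in\supp(B)}\langle[B_u],x\rangle_u
\end{equation}
for $x\in\m$ lying in no curve of $\supp(B)$.

\begin{lemma}\label{nonneg}
If $L\in\C(A_u)$ and $x\in A\setminus u$, then $\lambda\langle[L],x\rangle_u\ge0$.
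\end{lemma}
\begin{proof}
Choose a regular sequence $y_1,\dots,y_{d-1}$ in $u$ which kills $L$. For suitable $r$, the module $N=(A/(y_1,\dots,y_{d-1}))^r$ admits an exact sequence $0\to L'\to N_u\to L\to0$, with $L'\in\C(A_u)$. The sheaf $N|_U$ is supported at finitely many closed points. Let $\mathcal F$ be obtained from it by replacing the stalk $N_u$ with $L\oplus L'$. The two sheaves have the same class in $K_0(U)$. By Theorems \ref{thomason}(2) and \ref{local}, there is a module $M$ of finite projective dimension with $M|_U\cong\mathcal F$.

Let $t$ complete $y_1,\dots,y_{d-1}$ to a system of parameters, so that $\End(\mathcal F)=\End(M)_t$. Let $\pi$ be the projection of $\mathcal F$ onto $L$. For some $c$, the endomorphism $t^c\pi$ comes from some $\theta\in\End(M)$. Put $\phi_n=t^c+(x^n-1)\theta$. On $U$, this acts by $t^cx^n$ on $L$ and by $t^c$ on the other summands. By \eqref{boundary},
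\[
[\cone(\phi_n)]=[\cone(\phi_0)]+n\langle[L],x\rangle_u.
\]
Let $j:M\to L_0$ be as in Corollary \ref{torsion}. Since $\ker\phi_n\subseteq H^0_\m(M)$, the map $(\phi_n,j):M\to M\oplus L_0$ is injective. Its cokernel lies in $\C(A)$ and has class $[\cone(\phi_n)]+[L_0]$. Thus $n\lambda\langle[L],x\rangle_u$ is bounded below independently of $n\ge 0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{avoid}
Suppose $d\ge2$. Let $S$ be a nonempty finite set of curves, and let $x\in\m$ lie in none of them. There is a system of parameters $y_1,\dots,y_{d-1},x$ such that each $y_i$ lies in every member of $S$ and
\[
\sing(A)\cap V(y_1,\dots,y_{d-2})\subseteq S\cup\{\m\}.
\]
\end{lemma}
\begin{proof}
The only primes containing $J=\bigcap_{u\in S}u$ are those in $S\cup\{\m\}$. We can therefore choose $y_i\in J$ outside the minimal primes of $(x,y_1,\dots,y_{i-1})$, and outside those generic points of $\sing(A)\cap V(y_1,\dots,y_{i-1})$ which are not in $S\cup\{\m\}$. As $A$ is complete and normal, $\sing(A)$ is closed of dimension at most $d-2$. By induction, a prime $\q\notin S\cup\{\m\}$ in $\sing(A)\cap V(y_1,\dots,y_i)$ has $\dim A/\q\le d-2-i$. For $i=d-2$ there is no such prime.
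\end{proof}

Call a curve $u$ \emph{regular} if $A_u$ is regular.

\begin{propn}\label{constant}
There is a real number $\mu_0\ge0$ such that $\lambda\langle[k(u)],x\rangle_u=\mu_0\ord_u(x)$ for every regular curve $u$ and every $x\in A\setminus u$.
\end{propn}
\begin{proof}
Fix a regular curve $u$. The left side is the value at $x$ of the homomorphism
\[
\lambda_u:k(u)^\times=K_1(k(u))\to K_1(U)\xrightarrow{\lambda\partial}\R.
\]
By Lemma \ref{nonneg}, $\lambda_u$ is nonnegative on the nonzero elements of $A/u$. The normalization $\mathcal O$ of $A/u$ is a discrete valuation ring, finite over $A/u$. If $c\ne0$ is in the conductor and $0\ne a\in\mathcal O$, then $\lambda_u(ca^n)\ge0$ for all $n\ge0$, so $\lambda_u(a)\ge0$. Hence $\lambda_u$ vanishes on $\mathcal O^\times$. Since $\ord_u$ is a positive multiple of the valuation of $\mathcal O$, we get $\lambda_u=\mu(u)\ord_u$ for a number $\mu(u)\ge0$. We must show that $\mu(u)$ does not depend on $u$, and we may assume $d\ge2$.

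Let $\q$ be a prime with $\dim A/\q=2$ such that all curves containing $\q$ are regular. Let $T$ be the normalization of $A/\q$, with fraction field $F$ and punctured spectrum $T^\circ$. The finite morphism $h:T^\circ\to U$ has image in the regular locus, so it induces $h_*:K_1(T^\circ)\to K_1(U)$. For a curve $v$ of $T$ over $u$, the transfer $K_1(k(v))\to K_1(k(u))$ is the norm. The composite
\[
k(v)^\times\to K_1(T^\circ)\xrightarrow{h_*}K_1(U)\xrightarrow{\lambda\partial}\R
\]
is therefore $\delta\,\mu(u)\ord_v$, where $\delta$ is the degree of the residue field of $T$ over that of $A$ \cite[\S A.3]{Fu}. In Quillen's localization sequence
\[
K_2(F)\to\bigoplus_vk(v)^\times\to K_1(T^\circ),
\]
the first map is the tame symbol \cite[V.6]{W}. Let $f,g$ be a system of parameters of $T$. Up to an overall sign, the image of $\{f,g\}$ has components $g^{v(f)}$ at the curves $v\ni f$ and $f^{-w(g)}$ at the curves $w\ni g$, and is trivial elsewhere. This image vanishes in $K_1(T^\circ)$, so $\mu\circ h$ satisfies \eqref{recip}. By Proposition \ref{max}, $\mu$ is constant on the curves containing $\q$.

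Finally let $u,u'$ be any regular curves. Apply Lemma \ref{avoid} with $S=\{u,u'\}$. The ring $A/(y_1,\dots,y_{d-2})$ is Cohen-Macaulay of dimension two, so its punctured spectrum is connected \cite{H}. This punctured spectrum contains $u$ and $u'$ and lies in the regular locus of $A$. We have shown that $\mu$ is constant on the closed points of each of its irreducible components. Hence $\mu(u)=\mu(u')$.
\end{proof}

We can now treat all curves, including those in the singular locus.

\begin{propn}\label{strict}
Let $u$ be a curve, let $x\in\m\setminus u$, and let $\beta\in\Kf(A_u)$ be big. Then $\lambda\langle\beta,x\rangle_u>0$.
\end{propn}
\begin{proof}
If $d=1$, then $A$ is a discrete valuation ring and $\langle\beta,x\rangle_u$ is a positive multiple of $[A/(x)]$. So let $d\ge2$. Choose $y_1,\dots,y_{d-1}$ by Lemma \ref{avoid} with $S=\{u\}$, and put
\[
N=A/(y_1,\dots,y_{d-1}),\qquad N'=A/(y_1,\dots,y_{d-2},x),\qquad L=N/xN=N'/y_{d-1}N'.
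\]
The modules $N$ and $N'$ are Cohen-Macaulay of dimension one, so
\[
\ell(L)=\sum_v\ell(N_v)\ord_v(x)=\sum_v\ell(N'_v)\ord_v(y_{d-1}),
\]
each sum running over the curves in the support.

We compute $\lambda[L]$ from \eqref{cut} in two ways. All curves in $\supp(N')$ are regular, because $x\notin u$. Proposition \ref{constant} thus gives $\lambda[L]=\mu_0\ell(L)$, and $\mu_0>0$ by Remark \ref{rem-big}(2). All curves in $\supp(N)$ other than $u$ are regular, so
\[
\lambda[L]=\lambda\langle[N_u],x\rangle_u+\mu_0\sum_{v\ne u}\ell(N_v)\ord_v(x).
\]
Comparing the two, we find $\lambda\langle[N_u],x\rangle_u=\mu_0\,\ell(N_u)\ord_u(x)>0$. Since $\beta$ is big, $n\beta\ge[N_u]$ for some $n\ge1$. Lemma \ref{nonneg} finishes the proof.
\end{proof}

\begin{thm}\label{thm-section}
Let $R$ be excellent, normal and Cohen-Macaulay, and let $P$ be a positive complex. If $x\in R$ lies in no generic point of $\supp(P)$, then $P\otimes\kos(x)$ is positive.
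\end{thm}
\begin{proof}
Let $\p$ be a generic point of $\supp(P\otimes\kos(x))=\supp(P)\cap V(x)$. By the principal ideal theorem, $\supp(P_\p)$ has dimension one. The ring $A=\widehat{R_\p}$ is normal and Cohen-Macaulay, and $B=P\otimes A$ also has support of dimension one. Each curve $u\in\supp(B)$ lies over a generic point $\eta$ of $\supp(P)$ and is minimal over $\eta A$. So $x\notin u$, and $[B_u]$ is big by Remark \ref{rem-big}(3). By \eqref{cut} and Proposition \ref{strict}, every nonzero positive functional is strictly positive on $[B\otimes\kos(x)]$. By Lemma \ref{hahn}, this class is big in $\Kf(A)=\Kf(R_\p)$.
\end{proof}

\section{Realization by Modules and the Derived Equivalence}\label{sec5}

\textbf{Throughout this section, $R$ is excellent, normal and Cohen-Macaulay, and $Z\subseteq\spec(R)$ is closed.} We first treat complexes which are already modules at the generic points of $Z$.

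\begin{propn}\label{induction}
Let $Q$ be a positive complex with support $Z$ such that $Q_\eta$ is a module for every generic point $\eta$ of $Z$. Then there is a module $M\in\FP$ with support $Z$ such that $[M]=[Q]$ in $K_0^Z(R)$. Moreover there is a morphism $M\to Q$ which is surjective on $H_0$ and is an isomorphism at each generic point of $Z$.
\end{propn}
\begin{proof}
We use Noetherian induction on the closed set $W(Q)=\bigcup_{i\ne0}\supp H_i(Q)$. If it is empty, there is nothing to prove. Otherwise write $W=W(Q)=V(J)$ and let $\p$ be a generic point of $W$. By hypothesis, $\p$ is not a generic point of $Z$.

We construct complexes $Q_0=Q,Q_1,Q_2,\dots$ such that $W(Q_i)\subseteq W$ and $(Q_i)_\p$ is a nonzero positive complex over $R_\p$. Suppose $Q_i$ has been constructed and $\supp((Q_i)_\p)$ has positive dimension. Choose $x\in J$ outside all those associated primes of $H_0(Q_i)$ which are not in $W$, and put $Q_{i+1}=Q_i\otimes\kos(x)$. Away from $W$, the complex $Q_i$ is a module on which $x$ acts injectively, so $W(Q_{i+1})\subseteq W$. The generic points of $\supp((Q_i)_\p)$ are strictly contained in $\p$. They therefore lie outside $W$ and are associated to $H_0(Q_i)$, so $x$ avoids them. By Theorem \ref{thm-section}, $(Q_{i+1})_\p$ is positive. It is nonzero because $x\in\p$, and its support has smaller dimension.

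The process stops at a complex $E=Q_k$, with $k\ge1$, for which $E_\p$ has finite length homology and big class. The complex $E$ vanishes at the generic points of $Z$, since the first $x$ avoids them. It is the cone of an endomorphism of $Q_{k-1}$, so $[E]=0$ in $K_0^Z(R)$.

Theorem \ref{local} applies to $Q_\p$. It gives a module $N$ of finite projective dimension over $R_\p$ and a morphism $f:N\to Q_\p$ which is surjective on $H_0$ and whose cone $C$ has finite length homology. Since $[E_\p]$ is big, there are $n\ge1$ and $L\in\C(R_\p)$ with $[L]=[C]+n[E_\p]$. The cone of
\[
f\oplus0:N\oplus L\longrightarrow Q_\p\oplus E_\p^{\,n}
\]
is $C\oplus E_\p^{\,n}\oplus L[1]$, which has class zero. Theorem \ref{spread} gives a morphism $Q'\to Q\oplus E^n$ which is an isomorphism away from $V(\p)$, with $Q'_\p\cong N\oplus L$ and $[Q']=[Q]$ in $K_0^Z(R)$.

The composite $Q'\to Q$ is surjective on $H_0$ by Theorem \ref{spread}(3). It is an isomorphism at the generic points of $Z$, so $Q'$ satisfies the hypotheses of the proposition. Since $W(Q')\subseteq W\setminus\{\p\}$, the induction hypothesis applies to $Q'$.
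\end{proof}

This gives the main result.

\begin{thm}\label{main}
Let $P$ be a positive complex with support $Z$. For each generic point $\eta$ of $Z$, suppose we are given $L_\eta\in\C(R_\eta)$ with $[L_\eta]=[P_\eta]$. Then there is a module $M\in\FP$ with support $Z$ such that $[M]=[P]$ in $K_0^Z(R)$ and $M_\eta\cong L_\eta$ for all $\eta$.
\end{thm}
\begin{proof}
Apply Theorem \ref{spread} to the zero morphism $L_\eta\to P_\eta$, for each $\eta$ in turn. Each step leaves unchanged the class in $K_0^Z(R)$ and the stalks at the other generic points. Then apply Proposition \ref{induction}.
\end{proof}

\begin{thm}\label{thm-cycle}
Suppose $R$ is regular at the generic points of $Z$. A class $\alpha\in K_0^Z(R)$ is the class of a module in $\FP$ with support $Z$ if and only if $\chi_\eta(\alpha)>0$ for every generic point $\eta$ of $Z$.
\end{thm}
\begin{proof}
Necessity is clear. For sufficiency, write $\alpha=[P]$. The complex $P$ has support $Z$ and is positive by Remark \ref{rem-big}(4). Apply Theorem \ref{main} with $L_\eta=k(\eta)^{\chi_\eta(\alpha)}$.
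\end{proof}

Since the image of $\chi_\p$ is a subgroup of $\Z$, we obtain an analogue in every codimension of the Cartier index of a prime divisor.

\begin{cor}
Suppose $R_\p$ is regular, and let $n\ge0$ generate the image of $\chi_\p:K_0^{V(\p)}(R)\to\Z$. If $n=0$, no module in $\FP$ has support $V(\p)$. If $n>0$, the lengths $\ell(M_\p)$ of such modules are exactly $n,2n,3n,\dots$.
\end{cor}

We turn to the question of Sanders and Sane. The implication (2)$\Rightarrow$(3) below is formal, and is close to the results of \cite{GS1,GS2}. The new point is (1)$\Rightarrow$(2).

\begin{thm}\label{thm-equiv}
The following are equivalent:
\begin{enumerate}
\item $Z$ is the support of a positive complex.
\item Every module in $\L_Z$ is a quotient of a module in $\FP\cap\L_Z$.
\item $D^b(\T\cap\L_Z)\to D^b_{\L_Z}(\T)$ is an equivalence for every thick subcategory $\T$.
\item This functor is an equivalence for $\T=\FP$.
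\end{enumerate}
They imply that $Z$ is the support of a module in $\FP$. The converse holds if $R$ is regular at the generic points of $Z$, or if $R$ has prime characteristic.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). It suffices to cover $R/I$ for each ideal $I$ with $V(I)=Z$. Let $K$ be the Koszul complex on generators of $I$, and let $P$ be positive with support $Z$. For each generic point $\eta$ of $Z$, Lemma \ref{koszul} gives a parameter module $L_\eta$ and a morphism $f_\eta:L_\eta\to K_\eta$ which is surjective on $H_0$. Choose $n$ such that, for every $\eta$, the class $n[P_\eta]+[K_\eta]-[L_\eta]$ is that of a module $L'_\eta\in\C(R_\eta)$. Apply Theorem \ref{spread} successively to the morphisms
\[
f_\eta\oplus0:L_\eta\oplus L'_\eta\to K_\eta\oplus P_\eta^{\,n}.
\]
We obtain $Q\to K\oplus P^n$ with $Q_\eta\cong L_\eta\oplus L'_\eta$ for every $\eta$, and with $(1,0)$ in the image of $H_0(Q)$. The complex $Q$ has support $Z$, and it is positive because each $L_\eta$ is a parameter module. Proposition \ref{induction} gives $M\in\FP\cap\L_Z$ and surjections $M\to H_0(Q)\to R/I$.

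(2)$\Rightarrow$(3). Put $\mathcal E=\T\cap\L_Z$. This subcategory of $\L_Z$ is closed under extensions and kernels of surjections, and every object of $\L_Z$ is a quotient of one of its objects. Hence $D^b(\mathcal E)\to D^b(\L_Z)$ is fully faithful, by the dual of \cite[Theorem 12.1]{K1}. For the same reason, so is $D^b(\T)\to D^b(\operatorname{mod}R)$. Also $D^b(\L_Z)\simeq D^b_{\L_Z}(\operatorname{mod}R)$ by \cite[1.15]{K2}. So the functor in (3) is fully faithful.

An object of $D^b_{\L_Z}(\T)$ is isomorphic to a bounded complex over $\L_Z$. Resolving by $\mathcal E$ and truncating, we may assume that all its terms lie in $\mathcal E$, except perhaps the leftmost term $N\in\L_Z$. Then $N$ lies in the essential image of $D^b(\T)$, so it is the only homology of a bounded complex over $\T$. The 2-out-of-3 property gives $N\in\T$. Thus the functor is essentially surjective.

(3)$\Rightarrow$(4) is trivial.

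(4)$\Rightarrow$(1). Choose $I$ with $V(I)=Z$ such that $IR_\eta$ lies in a parameter ideal for each generic point $\eta$. The Koszul complex on generators of $I$ is isomorphic to a bounded complex over $\FP\cap\L_Z$. This complex is exact in negative degrees, so its module $M$ of cycles in degree $0$ lies in $\FP\cap\L_Z$. Since $M$ maps onto $R/I$, it has support $Z$, and each $M_\eta$ maps onto a parameter module. Hence $M$ is positive.

The last paragraph also shows that $Z$ is the support of a module in $\FP$. Conversely, let $M\in\FP$ have support $Z$. If each $R_\eta$ is regular, then $M$ is positive. In characteristic $p$, the Frobenius pullback $F^e(M)$ lies in $\FP$ and has support $Z$ \cite[Th\'eor\`eme I.1.7]{PS}. Its stalk at $\eta$ maps onto $R_\eta/\eta^{[p^e]}R_\eta$, and hence onto a parameter module for large $e$. So $F^e(M)$ is positive.
\end{proof}

\begin{rem}\label{unions}
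Let $\L$ be the Serre subcategory of modules supported in a union of closed sets, each satisfying (1). Then (2) and (3) hold for $\L$. Indeed, a finite direct sum of positive complexes is positive, which gives (2), and the proof of (2)$\Rightarrow$(3) applies to any Serre subcategory.
\end{rem}

\section{Results on Isolated and Quotient Singularities}\label{sec6}

The results above reduce the existence of modules to a computation in $K$-theory. We carry it out in two cases. Let $A_*(R)$ denote the Chow group, graded by dimension.

\begin{thm}\label{thm-chow}
Let $R$ be an excellent Cohen-Macaulay local ring of dimension $d\ge2$ which is a quotient of a regular local ring and has regular punctured spectrum. Let $Z$ be closed with $0<\dim Z<d$. Then $Z$ is the support of a module in $\FP$ if and only if some cycle supported on $Z$, with positive coefficient on every component of $Z$, vanishes in $A_*(R)_\Q$.

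In particular, if $Z=V(\p)$, this holds if and only if $[R/\p]$ is torsion in $A_*(R)$.
\end{thm}
\begin{proof}
The ring $R$ is normal by Serre's criterion. Let $U$ be its punctured spectrum. We use the Riemann-Roch isomorphisms $\tau:G_0(-)_\Q\to A_*(-)_\Q$ of \cite[\S\S18.3, 20.1]{Fu}. They commute with pushforward along closed immersions and with restriction to open sets. The coefficient of $\tau[N]$ on a component with generic point $\eta$ is $\ell(N_\eta)$.

Let $M\in\FP$ have support $Z$. It has rank zero and a finite free resolution, so $[M]=0$ in $G_0(R)$. Applying $\tau$ to its class in $G_0(Z)$ and clearing denominators gives the required cycle.

Conversely, let $z$ be such a cycle. A positive multiple of $\tau^{-1}(z|_U)$ is represented by a class $\beta\in G_0(Z\cap U)$ which vanishes in $G_0(U)=K_0(U)$. Represent $\beta$ by a bounded complex of coherent sheaves supported on $Z\cap U$. By Theorem \ref{thomason}(2), it extends to a perfect complex over $R$. The extension is supported in $Z$ and has positive Euler characteristic at each generic point. Now apply Theorem \ref{thm-cycle}.

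For the last statement, take the part of $z$ of top dimension.
\end{proof}

\begin{cor}\label{cor-chow}
For $R$ as in Theorem \ref{thm-chow}, the functor $D^b(\T\cap\L)\to D^b_\L(\T)$ is an equivalence for all thick $\T$ and all Serre subcategories $\L$ if and only if $A_i(R)_\Q=0$ for $0<i<d$.
\end{cor}
\begin{proof}
The closed point and $\spec(R)$ are always supports of positive complexes. For the other sets $V(\p)$, combine Theorems \ref{thm-chow} and \ref{thm-equiv}. Every Serre subcategory consists of the modules supported in a union of sets $V(\p)$, so Remark \ref{unions} completes the proof.
\end{proof}

In the next result, the singular locus may have any dimension and may contain $Z$.

\begin{thm}\label{thm-quot}
Let $S$ be a regular domain of finite type over a field $k$ of prime characteristic. Let $G$ be a finite group of $k$-automorphisms of $S$ such that $R=S^G$ is Cohen-Macaulay. Then every closed subset of $\spec(R)$ is the support of a module in $\FP$, and $D^b(\T\cap\L)\to D^b_\L(\T)$ is an equivalence for all thick $\T$ and all Serre subcategories $\L$.
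\end{thm}
\begin{proof}
Let $Z$ be closed, with preimage $Z'$ in $\spec(S)$. In prime characteristic, $K$-theory and homotopy $K$-theory agree rationally \cite[9.6]{TT}. The latter satisfies rational descent for finite quotients, that is, $KH_*(Y/G)_\Q=KH_*(Y)_\Q^G$ \cite[\S\S3.3, 14.3]{CD}. Applying this to $\spec(S)$ and to the complement of $Z'$ gives
\[
K_0^Z(R)_\Q\cong K_0^{Z'}(S)_\Q^G,
\]
and likewise after localizing $R$.

Let $\alpha\in K_0^Z(R)_\Q$ correspond to the structure sheaf of the reduced scheme $Z'$. Let $\eta$ be a generic point of $Z$. As $G$ permutes the primes over $\eta$ transitively, the localized isomorphism reads $\Kf(R_\eta)_\Q\cong\Q$. It sends $\alpha_\eta$ to $1$ and the class of a parameter module to a positive number. So a multiple of $\alpha$ is the class of a positive complex with support $Z$. Since $R$ is excellent and normal, Theorem \ref{thm-equiv} and Remark \ref{unions} apply.
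\end{proof}

\section{Examples and Questions}\label{sec7}

If $R$ is the local ring at the vertex of the cone over a smooth projective variety $Y$ with hyperplane class $h$, then $A_i(R)_\Q=CH_{i-1}(Y)_\Q/h\,CH_i(Y)_\Q$ for $i>0$ \cite{Ku}. Our first example shows that Question 1 of \cite{SS} can fail when divisors present no obstruction.

\begin{exem}
Let $Y\subset\mathbb P^3_{\mathbb C}$ be a smooth quartic surface whose Picard group is generated by $h$. Then $R$ is a factorial hypersurface. By Theorem \ref{thm-chow}, the line over a point $y\in Y$ is the support of a module in $\FP$ if and only if $4[y]=h^2$ in $CH_0(Y)_\Q$. By Mumford's theorem \cite{M2}, this fails for a very general $y$.
\end{exem}

In the other direction, the criterion produces supports which intersect badly.

\begin{exem}
Let $R$ be the local ring at the origin of the variety of $2\times3$ matrices $(x_{ij})$ of rank at most one. Here $\dim R=4$ and $Y=\mathbb P^1\times\mathbb P^2$, so $CH^*(Y)_\Q/(h)\cong\Q[a]/(a^2)$. Thus $A_i(R)_\Q=0$ for $i\le2$, and every closed set of dimension at most two is the support of a module in $\FP$. One such set is the plane $V(x_{11},x_{21},x_{22},x_{23})$. It meets the three dimensional set $V(x_{11},x_{12},x_{13})$ only at the origin. So the failure of the dimension inequality found in \cite{Ma} also occurs over this normal ring.
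\end{exem}

The next two examples concern the hypotheses of Theorem \ref{thm-cycle}.

\begin{exem}
Normality cannot be dropped. Let $R=k[[x,y,z,w,u]]/(xw-yz,ux,uz)$ and $B=R/(x,z)$. Both rings are Cohen-Macaulay of dimension three. Ma \cite[\S2.3]{Ma} constructs $M\in\FP$ whose support $Z$ has dimension one and meets $\spec(B)$ only at the closed point. The generic points of $Z$ are regular points of $R$. If $L$ is a parameter module, the class $\alpha=[M]-n[L]$ has the same generic multiplicities as $M$, while $\alpha\otimes^{\mathbf L}B$ has negative Euler characteristic for large $n$. But $\operatorname{Tor}_i(M',B)=0$ for all $M'\in\FP$ and $i>0$, since $B$ is maximal Cohen-Macaulay. So $\alpha$ is not the class of a module.
\end{exem}

\begin{exem}
The Cohen-Macaulay hypothesis cannot be dropped. Let $R$ be a normal isolated singularity of dimension $d$ and depth at most $d-2$, such as a normal cone over an abelian threefold. The Koszul complex on $d-1$ parameters has positive Euler characteristic at the generic points of its support, which has dimension one. However, the new intersection theorem gives $\dim M\ge d-\pd M\ge2$ for every nonzero $M\in\FP$.
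\end{exem}

When a component of $Z$ lies in the singular locus, our criterion involves big classes rather than Euler characteristics. Outside prime characteristic, we have shown for such $Z$ only that it is sufficient for $Z$ to be the support of a module in $\FP$. A positive answer to the following question would make it necessary too. It would also allow us to replace positivity in Theorem \ref{main} by the condition that each $L_\eta$ be nonzero.

\begin{quest}
Let $A$ be a complete normal Cohen-Macaulay local ring. Is the class of every nonzero module in $\C(A)$ big?
\end{quest}

Finally, the proof of Proposition \ref{induction} adds a finite length summand at each prime it treats, so the modules we construct usually have embedded primes.

\begin{quest}
Which of the classes in Theorem \ref{thm-cycle} have a multiple represented by a module without embedded primes? Which have a multiple represented by a Cohen-Macaulay module?
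\end{quest}

\end{document}
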